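# The Query Complexity of Weighted EF1 Allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the agents' additive valuations must be seen in order to divide $m$ indivisible goods in a way that is *weighted envy-free up to one item* (WEF1). With equal weights, $O(\log m)$ queries suffice for any fixed number $n$ of agents. With unequal weights, no sublinear bound was known to us. We show that the answer is governed by the ratio $\rho$ between the largest and the smallest weight. For every fixed $n\ge4$, the value-query complexity of WEF1 is $\min\{\rho,m\}$, up to factors polylogarithmic in $m$. Our algorithm is deterministic, accepts arbitrary real weights, and makes $O(\log^2m)$ queries when $\rho$ is bounded. It uses the continuous interpretation of weighted picking sequences to measure how much error such a sequence can tolerate. Our lower bound holds for randomized algorithms and binary valuations.

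## 1 Introduction

In the fair allocation of indivisible goods, a set $M$ of $m$ items is to be partitioned among a set $N$ of $n$ agents with different valuations. Envy cannot always be avoided, and the standard relaxation is *envy-freeness up to one item* (EF1) [7, 17]. It allows an agent to prefer another bundle, provided that she stops doing so once one item is deleted from it. We consider additive valuations throughout.

**Weighted Setting.** Heirs, business partners and coalition parties often have unequal entitlements. Chakraborty et al. [8] modeled this by weights, defined WEF1, and proved that a weighted picking sequence always achieves it for goods. Wu, Zhang and Zhou [20] obtained WEF1 for chores by reversing the sequence. Their proof treats the sequence as a continuous process, a view first used by Li et al. [13], and it also gives a short proof for goods.

**Queries.** A picking sequence asks for a favorite item $m$ times. Oh, Procaccia and Suksompong [18] showed that far less information can be enough. For up to three agents they found EF1 allocations with $O(\log m)$ *value queries*, each of which asks one agent for the value of one bundle. They also proved an $\Omega(\log m)$ lower bound. The case $n\ge4$ was resolved recently. Lin, Liu, Tao and Zhou [16] use $O(n^8\log m)$ comparison queries, and Dupré la Tour and Igarashi [9] use $O(n^5\log^2m)$ value queries.

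These results assume equal weights. Cloning the agents does not remove the assumption, even for integer weights, because EF1 among clones may delete one item per clone. To our knowledge, it has remained open whether WEF1 can be achieved with $o(m)$ queries, even for weights as close as $1,1,2,2$.

### 1.1 Our Contribution

Let $\rho=\max_iw_i/\min_iw_i$. We first show that few queries suffice when the weights are not too far apart.

**Result 1** (Theorem 3.1). *For every fixed $n$ and arbitrary real weights, a WEF1 allocation can be found deterministically with $O(\rho\log^n(2\rho)\log^2m)$ value queries.*

The bound does not depend on any common denominator of the weights. We then show that an essentially linear dependence on $\rho$ is unavoidable.

**Result 2** (Theorem 4.1). *For every fixed $n\ge4$ and $k=\min\{\rho,m\}$, finding a WEF1 allocation requires $\Omega(k/\log k)$ value queries and $\Omega(k)$ bits of communication, even with randomization.*

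Since $nm$ queries reveal everything, the two results determine the worst-case query complexity for every fixed $n\ge4$, up to $\operatorname{polylog}m$ factors. In particular, polylogarithmically many queries suffice exactly when $\rho$ is polylogarithmic in $m$. For two agents, $O(\log m)$ queries suffice for all weights (Proposition 4.2). For equal weights our upper bound is weaker than that of [16], and its dependence on $n$ is superexponential.

Our starting point is the integral argument of Wu et al. [20]. We keep track of the slack that this argument leaves, and use it to pay for the items that are never queried individually. The slack can be zero, so most of the work goes into giving the errors the right sign.

Several other ingredients are borrowed. Rounding at a vertex follows Beck and Fiala [4], and Alon and Graur [1] use such linear-algebraic methods for splitting necklaces. Our frames are the barycentric spanners of Awerbuch and Kleinberg [3]. The head starts and potentials in Section 3.3 are related to the irrevocable advantages of Brams and Taylor [5] and to envy-freeability [11].

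### 1.2 Other Related Works

Bu et al. [6] introduced comparison queries for fair division, and Lin et al. [15] studied them for chores. Feige [10] studied communication complexity. He observed that some EF1 allocation can always be described in $O(n\log m)$ bits, because contiguous EF1 allocations exist [12]. Our lower bound rules out such short descriptions for WEF1. Weighted fairness for mixed manna is studied in [14, 19]. See [2] for a survey of the area.

## 2 Preliminaries

There are $n\ge2$ agents and $m\ge2$ items. Agent $i$ has an additive valuation $v_i\ge0$ and a publicly known weight $w_i$. We scale the weights so that $1\le w_i\le\rho$, and write $w(C)=\sum_{i\in C}w_i$ and $W=w(N)\le n\rho$. An allocation $(X_1,\dots,X_n)$ is a partition of $M$. A set $X$ held by agent $j$ has *size* $|X|/w_j$, and its *weighted value* to agent $i$ is $v_i(X)/w_j$.

**Definition 2.1 (WEF1).** An allocation is WEF1 if for all $i,j$ with $X_j\neq\emptyset$, some $g\in X_j$ satisfies $v_i(X_i)/w_i\ge v_i(X_j-g)/w_j$.

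We count only queries. An item is *known* once every agent's value for it has been queried. Valuations extend linearly to fractional and signed combinations of items.

**Definition 2.2 (Consensus).** A fractional allocation $(x_1,\dots,x_n)$ of a set of items is a *consensus* if, for every $i$, the number $v_i(x_j)/w_j$ does not depend on $j$.

For example, dividing every item in proportion to the weights gives a consensus.

**Definition 2.3 (Frame).** A set $B$ of at most $n$ items is a *frame* for item $g$ if there are coefficients $\xi_b\in[-1,1]$ with $v_i(g)=\sum_{b\in B}\xi_bv_i(b)$ for all $i$.

In that case, any linear combination $f$ of the valuations satisfies $|f(g)|\le n\max_{b\in B}|f(b)|$. The next two lemmas are standard.

**Lemma 2.4.** *Given a fractional allocation $x$ of known items, we can find one that splits at most $n^2$ items, has its support inside that of $x$, and preserves every $v_i(x_j)$.*

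*Proof.* Take a vertex of the polytope of allocations with this support restriction and these values. It is defined by one equation per item and $n^2$ further equations, so the number of positive coordinates exceeds the number of items by at most $n^2$. Every split item has at least two positive coordinates. ∎

To *round* $x$, we apply Lemma 2.4 and give each split item to an agent who holds part of it. Agent $j$'s bundle is then worth $v_i(x_j)+v_i(e_j)$ to every agent $i$. The *error* $e_j$ combines at most $n^2$ items, with coefficients in $[-1,1]$.

**Lemma 2.5.** *For any set $V$ of known items and any integer $K$, we can find $K$ disjoint, possibly empty, subsets of $V$ such that each is a frame for every item of $V$ outside their union.*

*Proof.* Among the value vectors of the remaining items, choose a basis of their span with maximum volume. By Cramer's rule, it is a frame for every remaining item. Remove it and repeat. ∎

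## 3 Weighted EF1 with Few Queries

This section proves our upper bound.

**Theorem 3.1.** *For every fixed $n$, there is a deterministic algorithm that finds a WEF1 allocation with $O(\rho\log^n(2\rho)\log^2m)$ value queries.*

**Parameters.** The following constants depend only on $n$:
$$A=100n^4,\qquad c_k=4A\cdot2^{(n+3)(n-k)}\ \ (1\le k\le n),\qquad c=2^{n+1}c_1,\qquad \bar c=11nc,$$
$$\lambda=2n+2,\qquad \eta=\lambda^{-2n^2-1},\qquad q=2\bar c/\eta,\qquad L=2^{n+3}nq.$$
For a positive integer $h$, let
$$\tau=1+4L(4h)^n,\qquad b^*=\lceil\rho\tau\rceil,\qquad \varepsilon=\frac1{2n\rho\,(b^*)^n},\qquad \Phi=(1-\eta)^{-h}.$$
Choose the least $h$ with $\Phi\ge1+\bar c/\varepsilon$. This inequality also gives $\Phi\ge2\tau W$. Its left side is exponential in $h$ and its right side is polynomial in $h$ and $\rho$, so $h=O(\log 2\rho)$. Finally, let $K=\lceil3\tau W\rceil=O(\rho\log^n2\rho)$.

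### 3.1 Collecting a Pool of Known Items

All queries are made in the following lemma.

**Lemma 3.2.** *With $O(n^4K\log^2m)$ queries we can find a set $S$ of known items and a consensus on $M\setminus S$ with the following property. Every item in the set $R$ of split items is known and has $K$ disjoint frames inside $S$.*

*Proof.* We first show how to find a consensus on any group of items so that only known items are split. Start with the group as a single block, divided in proportion to the weights. In each round, halve every split block that has more than one item, and let the halves inherit its fractions. Query the halves and apply Lemma 2.4, treating blocks as items. At most $n^2$ blocks remain split after each round, and after $\lceil\log_2m\rceil$ rounds they are single items. This takes $O(n^3\log m)$ queries.

Now let $U=M$, and repeat the following while $|U|\ge4nK$.

1. Partition $U$ into $4nK$ groups of nearly equal cardinality, and find a consensus on each.
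2. Apply Lemma 2.5 to the set of all their split items, and put the $K$ frames into $S$.
3. Keep the consensus of every group that contains no frame item. The non-frame items of the other groups form the new $U$.

Every split item of a kept group has the required frames. At most $nK$ groups are not kept, and each has at most $|U|/(2nK)$ items. Thus $|U|$ at least halves in each repetition. At the end, query the items left in $U$ and add them to $S$. The kept consensuses together form a consensus on $M\setminus S$. ∎

We call $S$ the *pool*. We add $K$ worthless dummy items to it, so that it never runs out below.

### 3.2 The Weighted Picking Sequence on the Pool

Agent $i$ picks her favorite remaining pool item at times $0,1/w_i,2/w_i,\dots$ before time $\tau$. When times coincide, the smaller index picks first. This is the sequence of [8], and it takes at most $2\tau W$ items.

The *level* $\ell_i(t)$ is the largest value to $i$ of a pool item not picked before time $t$. It is non-increasing in $t$. Each of her own picks before time $t$ is worth at least $\ell_i(t)$ to her.

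Fix $t_0\in(0,\tau]$. The *head* $T_i$ consists of her picks before time $t_0$. Its size $s_i=|T_i|/w_i$ lies in $[t_0,t_0+1/w_i)$. For $i\ne j$, let $g_{ij}$ be the item of $T_j$ that $i$ values most, and define the *slack*
$$\sigma_{ij}=\frac{v_i(T_i)}{w_i}-\frac{v_i(T_j-g_{ij})}{w_j}.$$

The slack can be zero. If two equal agents pick three items of value $1$, then $\sigma_{21}=0$, and an arbitrarily small error in favor of agent 1 destroys WEF1. Such ties, and near-ties, must be tracked.

For $i\neq j$, draw an *arc* $i\to j$ if there are positive integers $a,b\le b^*$ with
$$0\le a/w_i-b/w_j<\varepsilon,$$
where the first inequality is required to be strict unless $j<i$.

**Continuous Perspective.** Wu et al. [20] express a weighted bundle value as the area under a step function, and compare two such areas after a shift by one item. We compute the same areas in slices of equal value, which shows where the comparison is loose.

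**Lemma 3.3.** *For all $i\ne j$:*

1. *$\sigma_{ij}\ge\theta\,(s_i-s_j+1/w_j)\ge0$ for every $\theta\in[0,\ell_i(t_0)]$.*
2. *If there is no arc $i\to j$, then $\sigma_{ij}\ge\varepsilon\,(\ell_i(t)-\ell_i(t_0))$ for every $t\in[1,t_0]$.*

*Proof.* Let $a(z)$ and $b(z)$ count the items worth at least $z$ to $i$ in $T_i$ and in $T_j-g_{ij}$, respectively. Then
$$\sigma_{ij}=\int_0^\infty\left(\frac{a(z)}{w_i}-\frac{b(z)}{w_j}\right)dz.$$

We claim that the integrand is nonnegative, and that when $b(z)\ge1$ it can vanish only if $j<i$. If $a(z)=|T_i|$, the integrand is at least $s_i-s_j+1/w_j>0$. Otherwise, the pick of $i$ at time $a(z)/w_i$ is worth less than $z$ to her, so every item worth at least $z$ was taken earlier in the sequence. If $b(z)\ge1$, agent $j$ took $b(z)+1$ such items. Her pick at time $b(z)/w_j$ therefore precedes this pick of $i$, which proves the claim.

For $z\le\ell_i(t_0)$ we have $a(z)=|T_i|$, and part 1 follows. For $z\le\ell_i(t)$ we have $a(z)/w_i\ge t\ge1$. If the integrand were below $\varepsilon$ at such a $z$, then $b(z)\ge1$, and the pair $a(z),b(z)$ would define an arc $i\to j$. Part 2 follows. ∎

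**Lemma 3.4.** *The arcs contain no directed cycle.*

*Proof.* An arc $i\to j$ gives $1\le aw_j/(bw_i)<1+\varepsilon\rho$. Multiplying along a cycle cancels the weights, so
$$1\le\frac{\prod a}{\prod b}<(1+\varepsilon\rho)^n\le1+(b^*)^{-n}.$$
The denominator is at most $(b^*)^n$, so the fraction equals $1$. Every arc on the cycle is then an exact tie, and so leads to a smaller index. This is impossible. ∎

Next we choose $t_0$. Agent $i$ is *flat* on a time interval $[t,t')$ if $\ell_i(t')>(1-\eta)\ell_i(t)$. She *falls* on it if $\ell_i(t')\le\ell_i(t)/\Phi$.

**Lemma 3.5.** *There is an interval $I\subseteq[1,\tau)$ of length at least $4L$, with quarters $I_1,\dots,I_4$, such that every agent is flat on $I$ or falls on both $I_1$ and $I_3$.*

*Proof.* Start with $I=[1,\tau)$. If an agent violates the statement, she does not fall on some quarter. She is then flat on one of the $h$ equal parts of that quarter, and we replace $I$ by this part. Flatness is inherited by subintervals, so this happens at most $n$ times. Each replacement divides the length by $4h$. ∎

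Let $t_0,t_1,t_2$ be the left endpoints of $I_2,I_3,I_4$. Call an agent *flat* if she is flat on $I$, and *falling* otherwise.

A flat agent has positive level at $t_0$, and we rescale her valuation so that $\ell_i(t_0)=1$. She then values every pool item outside the heads at most $1$, and each of her own picks during $I_4$ more than $1-\eta$.

**Lemma 3.6.** *There are a number $\beta\in[\eta,\lambda^{-2}]$, a partition of the flat agents into clusters $C_1,C_2,\dots$, and disjoint sets $V_r$ of items picked during $I_4$, such that $|V_r|\ge2q\,w(C_r)$ and, for all $g\in V_r$:*

- *$v_i(g)\ge1-\beta$ for $i\in C_r$;*
- *$v_i(g)<1-\lambda\beta$ for $i\in C_{r'}$ with $r'>r$.*

*Proof.* Consider the candidates $\beta=\eta\lambda^k$ for $0\le k<2n^2$. Call an item *bad* for $\beta$ if some flat agent's value for it lies in $[1-\lambda\beta,1-\beta)$. These intervals are disjoint, so an item is bad for at most $n$ candidates. Hence, for each flat agent, fewer than $2n$ candidates make more than half of her picks during $I_4$ bad. Fix a candidate for which this happens to no flat agent.

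Say that a flat agent *likes* $g$ if she values it at least $1-\beta$. Flat agent $i$ makes at least $Lw_i-1$ picks during $I_4$, and she likes all of them. Among them, at least $(Lw_i-1)/2^{n+1}\ge2nqw_i$ are not bad and are liked by exactly the same agents. Call these items her *supply*.

Repeatedly take a heaviest unclustered flat agent. Let the next $V_r$ be her supply, and let $C_r$ consist of the unclustered flat agents who like it. Since $w(C_r)$ is at most $n$ times her weight, $V_r$ is large enough. ∎

### 3.3 The Allocation Algorithm

The final bundle of agent $i$ consists of her head $T_i$ and a *tail* $Y_i$. The picks from time $t_0$ onward are only a dry run, and the steps below decide who receives those items. Our goal is
$$\Delta_{ij}:=\frac{v_i(Y_j)}{w_j}-\frac{v_i(Y_i)}{w_i}\le\sigma_{ij}\qquad\text{for all }i\ne j.\tag{1}$$

Falling agents get head starts along the arcs, and have ample slack in the opposite direction. Flat agents get a large advantage over everyone outside their cluster. Inside a cluster, we first offset the differences between the valuations and then balance the tails one item at a time.

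**Step 1: Private Items.** For each cluster $C_r$, apply Lemma 2.5 to $V_r$ to obtain $\lfloor c\,w(C_r)\rfloor+1$ frames. Their union $E_r$ has at most $2nc\,w(C_r)$ items. From $V_r\setminus E_r$ choose disjoint sets $Q_r$ and $D_r$ with
$$|Q_r|=\lceil q_r\,w(C_r)\rceil,\qquad |D_r|=\lceil18n^3w(C_r)\rceil,\qquad\text{where }q_r=q(1-2\beta r)\ge q/2.$$
There is room for these sets because $2nc+19n^3+1\le q$. The items of $E_r\cup Q_r\cup D_r$ are *private*: they will go only to members of $C_r$.

**Step 2: Head Starts.** By Lemma 3.4, we can order the falling agents so that every arc between them points forward. Lay out consecutive half-open subintervals of $I_2$, the $k$-th of length $3(n-k)+2$. The $k$-th falling agent $i$ receives the set $H_i$ of her own picks during the $k$-th subinterval.

Let $Z$ be the set of pool items that are not private and belong to no head and to no $H_i$. In the same order, the $k$-th falling agent $i$ takes from $Z$ her $\lceil2c(n-k+1)w_i\rceil$ favorite items, which form a set $H_i'$. Let $y_i$ be her largest value for an item left in $Z$ just after her turn. Note that $y_i\le\ell_i(t_0)$.

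**Step 3: Margins.** Process the clusters one at a time, dropping the subscript $r$. For $i\in C$, put $\alpha_i=v_i(Q)/|Q|\in[1-\beta,1]$ and $u_i=v_i/\alpha_i$. Then $u_i(Q)=|Q|$. Moreover, $u_i$ lies in $[1/2,2]$ on the cluster's private items and is at most $2$ on $Z$.

For $\emptyset\ne U\subsetneq C$, define
$$\gamma_U(g)=\max\Big\{0,\ \min_{i\in U}u_i(g)-\max_{i\in C\setminus U}u_i(g)\Big\},$$
and extend $\gamma_U$ additively to sets. For each item $g$, the sets $U$ with $\gamma_U(g)>0$ form a chain, and
$$u_i(g)=\min_{k\in C}u_k(g)+\sum_{U\ni i}\gamma_U(g).\tag{2}$$

Consider the sets $U$ in order of increasing cardinality. In the turn of $U$, each $j\in U$ successively takes from $Z\cup E$ the $\lceil c_{|U|}w_j\rceil$ items with the largest $\gamma_U$. She stops early if no item with $\gamma_U>0$ remains. Let $\delta_U\le2$ be the largest $\gamma_U$ left in $Z\cup E$ after this turn.

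Let $P_j$ be the set of all items that $j$ takes in this step, so that $|P_j|\le cw_j$. Define
$$\pi_i=\frac12\sum_{U\ni i}c_{|U|}\delta_U\le c,\qquad d_{ij}=\sum_{U:\ |U\cap\{i,j\}|=1}\delta_U.$$
Write $Z^*$ and $E^*$ for what remains of $Z$ and $E$ after all clusters have been processed.

**Step 4: Rounding.** Combine the consensus on $M\setminus S$ with the division of $Z^*$ among all agents in proportion to their weights. The result is a consensus, so every share has the same weighted value $\kappa_i$ to agent $i$. Round it on the known items $R\cup Z^*$.

Next, in each cluster $C=C_r$, let
$$\theta_j=\max_{g\in D}u_j(g),\qquad o_j=\theta_j(s_j-t_0)+\frac{u_j(P_j)}{w_j}-\pi_j\in[-3c,3c].$$
Put $\mu_j=\mu-o_j$, where $\mu$ is chosen so that $\sum_{j\in C}\mu_jw_j=|Q|$. Then $|\mu_j-q_r|\le7c$, and in particular $\mu_j>0$.

Give $j$ the fraction $\mu_jw_j/|Q|$ of each item of $Q$ and the fraction $w_j/w(C)$ of each item of $E^*$. Round this allocation as well. Let $e_j$ be the total error of agent $j$ in this step.

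**Step 5: Balancing.** In each cluster, give out the items of $D$ one at a time. Each goes to a member $j$ with minimum
$$p_j=\frac{u_j(e_j)+u_j(D^j)}{w_j},$$
where $D^j$ is the set of items of $D$ that she has received so far.

All items are now allocated, and no step in this subsection needs a new query.

### 3.4 Properties of the Algorithm

We first bound the items that are involved in rounding and balancing.

**Lemma 3.7.** *Every $g\in R\cup Z^*$ satisfies $v_i(g)\le n$ if $i$ is flat, and $v_i(g)\le ny_i$ if $i$ is falling. If $i$ and $j$ belong to the same cluster, then*
$$|u_i(g)-u_j(g)|\le n\,d_{ij}\qquad\text{for all }g\in R\cup Z^*\cup E^*\cup Q\cup D.$$

*Proof.* On $Z^*$, the first two bounds hold without the factor $n$. By (2), so does the third bound on $Z^*\cup E^*$.

At most $2\tau W+4ncW+cW<K$ pool items lie outside $Z^*$. Hence every item of $R$ has a frame inside $Z^*$. Likewise, the cluster takes at most $c\,w(C)$ items of $E$ in Step 3. Hence every item of $Q\cup D$ has a frame inside $E^*$. The remaining bounds follow from the remark after Definition 2.3. ∎

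**Lemma 3.8.** *For $i\ne j$ in the same cluster,*
$$\frac{u_i(P_j)-u_j(P_j)}{w_j}\le\pi_i-\pi_j-A\,d_{ij}.$$

*Proof.* If $j\in U$, then $\gamma_U(P_j)/w_j\ge c_{|U|}\delta_U$. This also holds if she stopped early, because then $\delta_U=0$.

Suppose $j\notin U$, and let $g\in P_j$ have $\gamma_U(g)>0$. Agent $j$ took $g$ in the turn of some $U'\ni j$ with $\gamma_{U'}(g)>0$. The chain property forces $U\subsetneq U'$, so that turn came after the turn of $U$, and $\gamma_U(g)\le\delta_U$. She takes at most $2^{n+1}c_{|U|+1}w_j=c_{|U|}w_j/4$ items in the turns of larger sets. Therefore $\gamma_U(P_j)/w_j\le c_{|U|}\delta_U/4$.

Since $c_{|U|}\ge4A$, the quantity $\gamma_U(P_j)/w_j-c_{|U|}\delta_U/2$ is at least $A\delta_U$ when $j\in U$, and at most $-A\delta_U$ when $j\notin U$. Summing over the sets $U$ that contain exactly one of $i$ and $j$, and using (2), gives the lemma. ∎

**Lemma 3.9.** *At the end, $1\le|D^j|\le93n^3w_j$ for every flat agent $j$.*

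*Proof.* By Lemma 3.7, initially $|p_j|\le2n^3+2n^2\le4n^3$. Each item that $j$ receives increases $p_j$ by an amount between $1/(2w_j)$ and $2/w_j$.

Suppose some member receives nothing. Then each member $k$ receives items only while $p_k\le4n^3$, so she receives at most $16n^3w_k+1\le17n^3w_k$ of them. This contradicts the choice of $|D|$.

For the upper bound, some member $k$ ends with $|D^k|/w_k\le|D|/w(C)\le19n^3$. Thus $p_k\le42n^3$ throughout. Each member $j$ therefore receives items only while $p_j\le42n^3$, which gives $|D^j|\le92n^3w_j+1$. ∎

The next three lemmas establish (1) for all pairs.

**Lemma 3.10.** *If $i$ and $j$ belong to the same cluster, then $\Delta_{ij}\le\sigma_{ij}$.*

*Proof.* Let $g$ be the last item that $j$ receives in Step 5. Let $p_j^-$ be the value of $p_j$ just before she receives it, and let $p_i$ denote its final value. Then $p_j^-\le p_i$. For $k\in\{i,j\}$, put
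$$\Psi_k=\theta_k(s_j-t_0)+\mu_j+\frac{u_k(P_j)+u_k(e_j)+u_k(D^j-g)}{w_j}.$$
By the definition of $\mu_j$, we have $\Psi_j=\pi_j+\mu+p_j^-$.

Lemma 3.7 gives $|\theta_i-\theta_j|\le nd_{ij}$. It also bounds $|u_i-u_j|$ by $nd_{ij}$ on the at most $2n^2$ items in $e_j$ and on the items of $D^j$. With Lemmas 3.8 and 3.9 and $0\le s_j-t_0\le1$, we obtain
$$\Psi_i-\Psi_j\le\pi_i-\pi_j-Ad_{ij}+nd_{ij}(1+2n^2+93n^3)\le\pi_i-\pi_j.$$
Consequently,
$$\Psi_i\le\pi_i+\mu+p_i=\theta_i(s_i-t_0)+\mu_i+\frac{u_i(P_i)+u_i(e_i)+u_i(D^i)}{w_i}.$$

Under $u_i$, the fractional share of $Q$ given to member $k$ has weighted value $\mu_k$. The consensus shares and the shares of $E^*$ cancel in $\Delta_{ij}$. The last inequality therefore says that
$$\frac{\Delta_{ij}}{\alpha_i}\le\theta_i(s_i-s_j)+\frac{u_i(g)}{w_j}\le\theta_i\Big(s_i-s_j+\frac1{w_j}\Big).$$
Finally, $\alpha_i\theta_i=\max_{g'\in D}v_i(g')\le\ell_i(t_0)$, so Lemma 3.3(1) applies with $\theta=\alpha_i\theta_i$. ∎

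**Lemma 3.11.** *If $i$ is flat and $j$ is outside her cluster, then $\Delta_{ij}\le0$.*

*Proof.* We estimate $v_i(Y_k)/w_k-\kappa_i$ for every agent $k$.

Let $k\in C_{r'}$, and let $\bar v=v_i(Q_{r'})/|Q_{r'}|\le1$. Her share of $Q_{r'}$ contributes $\mu_k\bar v$, which is within $7c$ of $q_{r'}\bar v$. The set $P_k$, her share of $E^*$, the error $e_k$ and the set $D^k$ contribute at most $c$, $2nc$, $2n^3$ and $93n^3$ in absolute value. The total is therefore within $\bar c$ of $q_{r'}\bar v$.

If $k$ is falling, then $H_k$, $H_k'$ and $e_k$ contribute at most $3n+(2nc+1)+n^3\le\bar c$.

Now let $i\in C_r$. By Lemma 3.6, the main term for her own tail is at least
$$q_r(1-\beta)\ge q\big(1-(2r+1)\beta\big).$$
The main term for the tail of $j$ is:

- at most $q(1-(2r+2)\beta)$ if $j$ is in a later cluster;
- at most $q(1-\lambda\beta)$ if $j$ is in an earlier cluster;
- zero if $j$ is falling.

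Since $2r+2\le\lambda$ and $\lambda\beta\le1$, her own main term is larger by at least $q\beta\ge2\bar c$ in every case. ∎

**Lemma 3.12.** *If $i$ is falling, then $\Delta_{ij}\le\sigma_{ij}$ for every $j\ne i$.*

*Proof.* Let $i$ be the $k$-th falling agent. Her set $H_i'$ has weighted value at least $2c(n-k+1)y_i$ to her. By Lemma 3.7, rounding the consensus changes each weighted value by at most $n^3y_i$ in her view.

The picks of an agent during a time interval of length $x$ have size strictly between $x-1$ and $x+1$. So $H_i$ has size at least $1$, and its size exceeds that of $H_j$ for every later falling agent $j$.

*Case 1: $j$ is flat.* The items that $j$ takes from $Z$ in Step 3 have weighted value at most $cy_i$ to $i$. Together with the two consensus errors, they are covered by $H_i'$, since $2c\ge c+2n^3$. The only other items to account for are private. All private items together are worth at most $2\tau W\ell_i(t_2)\le\ell_i(t_1)$ to $i$, because she falls on $I_3$ and $\Phi\ge2\tau W$. This is covered by $H_i$, whose items were picked before $t_1$. Thus $\Delta_{ij}\le0$.

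*Case 2: $j$ is a later falling agent.* Agent $i$ picked every item of $H_i$ while all of $H_j$ was available. Hence $v_i(H_i)/w_i\ge v_i(H_j)/w_j$. The set $H_j'$ has weighted value at most $(2c(n-k)+1)y_i$ to her. Since $2c\ge1+2n^3$, we again have $\Delta_{ij}\le0$.

*Case 3: $j$ is an earlier falling agent.* The items of $H_j\cup H_j'$ are each worth at most $\ell_i(t_0)$ to $i$, so
$$\Delta_{ij}\le(3n+2nc+1+2n^3)\,\ell_i(t_0)\le\bar c\,\ell_i(t_0).$$
There is no arc $i\to j$, and $i$ falls on $I_1$. Lemma 3.3(2) therefore gives $\sigma_{ij}\ge\varepsilon(\Phi-1)\ell_i(t_0)\ge\bar c\,\ell_i(t_0)$.

In the first two cases, we conclude by using $\sigma_{ij}\ge0$. ∎

**Proof of Theorem 3.1.** Lemmas 3.10–3.12, together with $\sigma_{ij}\ge0$, prove (1). With $X_i=T_i\cup Y_i$, we get
$$\frac{v_i(X_i)}{w_i}-\frac{v_i(X_j-g_{ij})}{w_j}=\sigma_{ij}-\Delta_{ij}\ge0.$$
Deleting the dummy items changes no value, and if $g_{ij}$ is a dummy then $i$ does not envy $j$ at all. So the allocation is WEF1. The query bound follows from Lemma 3.2 and $K=O(\rho\log^n2\rho)$. ∎

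## 4 A Lower Bound

We now show that a single light agent can force an algorithm to learn a great deal about the heavy ones.

**Theorem 4.1.** *Fix $n\ge4$, and let $k=\min\{\rho,m\}$ be sufficiently large. Consider a randomized algorithm that, on every instance with $m$ items and weight ratio at most $\rho$, returns a WEF1 allocation with probability at least $2/3$. It makes $\Omega(k/\log k)$ value queries in the worst case. Any such communication protocol whose transcript determines the allocation uses $\Omega(k)$ bits. Both bounds hold for binary valuations.*

Let $w=\lfloor\min\{\rho,m/4\}\rfloor$, and assume $w>7n+3$. Agents $1,2,3$ are *heavy* and have weight $w$. The others are *light* and have weight $1$.

Fix $4w$ *active* items, and make the rest worthless to everyone. Each active item independently gets a uniformly random type in $\{1,2,3\}$, with the following values.

| | Type 1 | Type 2 | Type 3 |
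|---|---|---|---|
| Agent 1 | 0 | 1 | 1 |
| Agent 2 | 1 | 0 | 1 |
| Agent 3 | 1 | 1 | 0 |
| Light agents | 1 | 1 | 1 |

*Proof.* Fix an allocation, and let $m_j$ be the number of active items in $X_j$. Call the types *typical* for this allocation if
$$\left|v_i(X_j)-\tfrac23m_j\right|\le w/30\qquad\text{for all heavy }i,j.$$
By Hoeffding's inequality, the types fail to be typical with probability at most $18e^{-w/1800}$. We show that the allocation is not WEF1 when they are typical.

Suppose it is. For heavy $i$ and light $j$, WEF1 gives $v_i(X_j)\le v_i(X_i)/w+1\le5$. Summing over the heavy agents gives $2m_j\le15$, so each light agent holds at most seven active items. Some heavy agent therefore holds at least $(4w-7n)/3>w+1$ active items. Since agent $4$ is WEF1 towards her, $m_4\ge2$.

Any two active items are both worth $1$ to some heavy agent. So some heavy $i$ has $v_i(X_4)\ge2$, and WEF1 requires $v_i(X_i)\ge w$. Typicality then gives $m_i\ge1.45w$.

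Each other heavy agent $j$ satisfies $v_j(X_j)\ge v_j(X_i)-1$. By typicality, $m_j\ge m_i-w/10-3/2$. The heavy agents thus hold at least $4.15w-3>4w$ active items, a contradiction.

Hence any fixed allocation is WEF1 with probability at most $18e^{-w/1800}$. By averaging, we may fix the random bits of the algorithm so that it succeeds with probability at least $2/3$ on our distribution. It must then have at least $e^{w/1800}/27$ possible outputs.

Each value query has at most $4w+1$ possible answers, so $\Omega(w/\log w)$ queries are needed. Likewise, a transcript needs $\Omega(w)$ bits. ∎

The proof counts only outputs, so the communication bound holds even if one party knows all the valuations. In contrast, the weight ratio is irrelevant for two agents.

**Proposition 4.2.** *For two agents with arbitrary weights, $O(\log m)$ value queries suffice to find a WEF1 allocation.*

*Proof.* We maintain a fractional allocation with at most one split block and with $v_i(x_i)\ge(w_i/W)v_i(M)$ for both agents. For two agents, this inequality says that $i$ has no weighted envy. Initially $M$ is one block, divided in proportion to the weights.

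In each round, halve the split block and query the halves. If agent 1 values a half at zero, give that half to agent 2. Otherwise, trade fractions of the two halves so that $v_1(x_1)$ stays fixed and $v_2(x_2)$ does not decrease, until one half is no longer split.

After $O(\log m)$ rounds, at most one item $g$ is split. Give it to an agent $j$ who maximizes $x_{jg}/w_j$. She has no weighted envy, and the other agent $i$ satisfies
$$\frac{v_i(X_i)}{w_i}=\frac{v_i(x_i)-x_{ig}v_i(g)}{w_i}\ge\frac{v_i(x_j)-x_{jg}v_i(g)}{w_j}=\frac{v_i(X_j-g)}{w_j}.\qquad∎$$

## 5 Conclusion

For every fixed $n\ge4$, we have determined the value-query complexity of WEF1 for additive goods up to polylogarithmic factors in $m$. It is the smaller of the weight ratio and the number of items. The upper bound follows by measuring the slack in the continuous analysis of the weighted picking sequence and directing all rounding errors into that slack.

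Several questions remain. For three agents our upper bound applies, but we do not know whether the dependence on $\rho$ is necessary. It would be interesting to obtain a polynomial dependence on $n$, or $O(\log m)$ queries for bounded $\rho$. Our algorithm also does not cover chores. In the reversed sequence of [20], an agent's own picks do not bound her costs for the items outside the heads, so a further idea appears to be needed.
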